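\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Trinomials of large degree]{Trinomials defining number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irreducible trinomials $x^{n}+ax^{m}+b$ over $\Q$ with $\gcd(m,n)=1$. We show that the $abc$ conjecture, of which proofs have recently been announced, has the following consequences for all $n$ larger than an absolute constant. Every number field of degree $n$ is defined by at most one such trinomial, up to equivalence. No such trinomial is solvable by radicals, and if its Galois group is primitive (for example, if $n$ is prime), then the group is $A_{n}$ or $S_{n}$. For integer coefficients of size at most $\exp(n^{1/7})$ we prove these statements without the $abc$ conjecture.
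\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In this paper a \emph{trinomial} is a polynomial
\[
  f(x)=x^{n}+ax^{m}+b, \qquad a,b\in\Q^{\times},\quad 0<m<n,\quad \gcd(m,n)=1.
\]
Two trinomials are \emph{equivalent} if the roots of one are obtained from the roots of the other by $x\mapsto cx$ or $x\mapsto c/x$, with $c\in\Q^{\times}$. If $f$ is irreducible and $K\cong\Q[x]/(f(x))$, we say that $f$ \emph{defines} $K$.

Trinomials of low degree can have small Galois groups. Infinitely many inequivalent irreducible quintics $x^{5}+ax+b$ are solvable. Trinks's polynomial $x^{7}-7x+3$ has a Galois group of order $168$, and Bruin and Elkies \cite{BE} found further examples in degrees $7$ and $8$. For a prime $n>11$, Feit \cite{Feit} showed that the group of an irreducible trinomial is $A_{n}$ or $S_{n}$ unless it is solvable, or $n=2^{e}+1$ and it normalizes ${\rm PSL}_{2}(\F_{2^{e}})$. It has not been known whether these two exceptions occur in arbitrarily large degree. They can be excluded under arithmetic conditions on $a$ and $b$ (see \cite{Osada}, \cite{CMS}, \cite{BoS}), and Angeli \cite{Angeli} proved that each prime degree $n\geq7$ has only finitely many solvable classes. Recently Garmi \cite{Garmi} computed the group for large $n$ when $a$ and $b$ are integers with $|ab|\leq3$.

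Trinomials of low degree can also share a field. Patsolic and Rouse \cite{PR} asked which trinomials $x^{5}+ax+b$ define a given quintic field $K$, and identified them with the rational points on a genus four curve $C_{K}$. They found a field with eight trinomials and a one-parameter family of fields with two, and asked how many there can be. The same question makes sense in every degree. For a fixed degree $n\geq5$, Faltings's theorem gives finiteness, and the Bombieri--Lang conjecture gives an unspecified bound depending on $n$ (by \cite{CHM}).

We treat both problems in all large degrees, with no restriction on $a$, $b$ or $m$. We use the following weak form of the $abc$ conjecture: there is a constant $C_{0}$ so that
\begin{equation}
\label{abc}
  \max(|X|,|Y|)\leq C_{0}\rad\bigl(XY(X-Y)\bigr)^{26/25}
\end{equation}
for all distinct nonzero coprime integers $X$ and $Y$.

\begin{theorem}
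\label{unique}
Assume \eqref{abc}. There is an $n_{0}$ so that every number field of degree $n\geq n_{0}$ is defined by at most one trinomial, up to equivalence.
\end{theorem}

Put $l=n-m$. The rational number $t=(-a)^{n}/b^{l}$ depends only on the equivalence class of $f$. We call its logarithmic Weil height $h_{f}=h(t)$ the \emph{height} of $f$.

\begin{theorem}
\label{galois}
Assume \eqref{abc}, and let $\epsilon>0$. Let $f$ be a trinomial defining a field $K$ whose degree $n$ is large in terms of $\epsilon$, and let $G$ be the Galois group of $f$.
\begin{enumerate}
\item If $G$ is primitive, and in particular if $n$ is prime, then $G$ is $A_{n}$ or $S_{n}$.
\item If $h_{f}\geq C_{1}n\log n$, where $C_{1}$ is an absolute constant, then $G$ is $A_{n}$ or $S_{n}$.
\item In all cases, if $E$ is a maximal proper subfield of $K$ and $k=[K:E]$, then $[E:\Q]<n^{\epsilon}$ and the Galois closure of $K/E$ has group $A_{k}$ or $S_{k}$. In particular, $f$ is not solvable by radicals.
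\end{enumerate}
\end{theorem}

\begin{remark}
Two proofs of an effective form of Vojta's conjecture, which contains the $abc$ conjecture, were announced in December 2026. One is by Alp\"oge and a collaborator, and the other is by OpenAI (see the accounts in \cite{Report} and \cite{Turcas}). Either one makes Theorems~\ref{unique} and~\ref{galois} unconditional, with computable constants. We have not checked these proofs, and so we keep \eqref{abc} as a hypothesis.
\end{remark}

\begin{remark}
The condition $\gcd(m,n)=1$ is needed, since $x^{2d}+ax^{d}+b$ is solvable for every $d$. One case of the Galois group problem is left open. When $n$ is composite and $h_{f}<C_{1}n\log n$, we do not rule out a subfield $E\neq\Q$ as in part (3). This case causes no exception to Theorem~\ref{unique}.
\end{remark}

Both theorems follow at once from the next one, which does not depend on \eqref{abc}. Write
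\[
  t_{0}=\frac{n^{n}}{m^{m}l^{l}},\qquad \frac{t}{t_{0}}=\frac{X}{Y}\quad\text{in lowest terms}.
\]
The discriminant of $f$ is $\pm n^{n}b^{n-1}(1-t/t_{0})$, so $X\neq Y$ if $f$ is irreducible.

\begin{theorem}
\label{main}
Let $f$ be a trinomial defining a field $K$ of degree $n$, with Galois group $G$.
\begin{enumerate}
\item Let $0<\epsilon\leq1/7$, let $n$ be large in terms of $\epsilon$, and suppose that $h_{f}\leq n^{1+\epsilon}$. Then every trinomial of height at most $n^{1+\epsilon}$ that defines $K$ is equivalent to $f$. If $E$ is a maximal proper subfield of $K$ and $k=[K:E]$, then $[E:\Q]<n^{3\epsilon}$ and the Galois closure of $K/E$ has group $A_{k}$ or $S_{k}$.
\item There are absolute constants $n_{1}$ and $C_{1}\geq2$ with the following property. Suppose that $n\geq n_{1}$ and $h_{f}\geq C_{1}n\log n$. If $G\not\supseteq A_{n}$, or if $K$ is defined by an inequivalent trinomial of height at most $h_{f}$, then
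\[
  \rad\bigl(XY(X-Y)\bigr)\leq\max(|X|,|Y|)^{24/25}.
\]
\end{enumerate}
\end{theorem}

Part (1) covers all trinomials with integer coefficients $|a|,|b|\leq\exp(n^{1/7})$. Its proof starts from the observation that ratios of roots have height close to $1/n$. As in the work of Amoroso and David \cite{AD} and of Amoroso and Masser \cite{AM}, many independent numbers this small cannot lie in a field of small degree. We extract from this a relation $y^{q}=\beta x^{p}$ satisfied by many pairs of roots, and exclude it with a theorem of Corvaja and Zannier \cite{CZ}.

The $abc$ conjecture has been applied to specializations of a fixed cover of the line by Granville \cite{Granville} and by K\"onig and Legrand \cite{KL}. In part (2) the cover varies with $n$, and nothing is known in advance about the ramification of $K$. We bound the ramification by two determinant arguments, modeled on the Cayley--Bacharach theorem and on Castelnuovo's inequality.

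Section 2 lists the results we quote, and Section 3 collects properties of the roots of a trinomial. Part (1) of Theorem~\ref{main} is proved in Section 4. In Section 5 we bound the discriminant of $K$. In Section 6 we prove part (2), deduce Theorems~\ref{unique} and~\ref{galois}, and pose some questions.

\section{Background}

We write $h$ for the absolute logarithmic height of an algebraic number or a projective point. A sum $\sum_{v}$ runs over the places of a large enough number field $F$, with weights $[F_{v}:\Q_{v}]/[F:\Q]$, and $|\cdot|_{v}$ extends a standard absolute value on $\Q$. The radical of $t\in\Q^{\times}$ is the product of the primes $p$ with $\ord_{p}t\neq0$.

We need three Diophantine results. First, if $\delta_{1},\ldots,\delta_{\rho}$ are multiplicatively independent elements of a number field of degree at most $d$, then
\begin{equation}
\label{AD}
  h(\delta_{1})\cdots h(\delta_{\rho})\geq d^{-1}(c\log3d)^{-c},
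\end{equation}
where $c$ depends only on $\rho$. This is due to Amoroso and David \cite{AD}, and Corollary 1.6 of \cite{AV} gives $c$ explicitly. Second, the equation $x+y=1$ has at most $2^{8\rho+16}$ solutions in a finitely generated subgroup of $(\C^{\times})^{2}$ of rank $\rho$ (Beukers and Schlickewei \cite{BS}). Third, suppose that $U,U'\in\C(z)$ are multiplicatively independent modulo constants, and let $S$ be the set of their zeros and poles. Then by Corollary 2.3 of \cite{CZ}, the number of common zeros of $U-1$ and $U'-1$ is at most
\begin{equation}
\label{CZ}
  3\sqrt[3]{2}\,\bigl(\deg U\cdot\deg U'\cdot(\#S-2)\bigr)^{1/3}.
\end{equation}

The root discriminant of a number field $L$ of degree $d$ is $\rd(L)=|{\rm disc}\,L|^{1/d}$. If $K\subseteq L$, then $\rd(K)\leq\rd(L)$. For any basis $z_{1},\ldots,z_{d}$ of $L/\Q$ we have
\begin{equation}
\label{basis}
  \log\rd(L)\leq2h(z_{1}:\cdots:z_{d})+\log d.
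\end{equation}
Indeed, if $I$ is the fractional ideal generated by the $z_{i}$, then
\[
  N(I)|{\rm disc}\,L|^{1/2}\leq|\det(\sigma z_{i})|\leq d^{d/2}\prod_{\sigma}\max_{i}|\sigma z_{i}|.
\]

For nonzero $\Q$-subspaces $W,V\subseteq L$, let $WV$ be the span of all products, and let $H=\{x\in L:xWV\subseteq WV\}$, which is a subfield. Hou, Leung and Xiang \cite{HLX} proved that $\dim WV\geq\dim W+\dim V-\dim H$. Suppose that $V$ contains $1$ and generates $L$, and that $WV\neq L$. Then $V\not\subseteq H$, so $\dim HV\geq2\dim H$. Applying their theorem to $W$ and $HV$ gives
\begin{equation}
\label{kneser}
  \dim WV\geq\dim W+\tfrac12\dim V.
\end{equation}

Finally, we use the following facts about permutation groups (see \cite{DM}). If a primitive group of degree $k$ does not contain $A_{k}$, then the least number of points moved by a nonidentity element tends to infinity with $k$ (Jordan). For $r\geq5$, a subgroup of $S_{r}$ not containing $A_{r}$ has index at least $r$. By the classification of finite simple groups, a $6$-transitive group is alternating or symmetric. We need one more consequence of the classification.

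\begin{proposition}
\label{class}
There is an absolute constant $C_{2}$ so that every primitive group $H$ of degree $k\geq2$ has a nonidentity element with at most $k^{C_{2}}$ conjugates.
\end{proposition}
\begin{proof}
Take a minimal normal subgroup of $H$. If it is abelian, it has order $k$ and we are done. Otherwise it is $T^{j}$, where $T\subseteq S_{k}$ is simple and $j\leq\log_{2}k!\leq k^{2}$. It then suffices to find an orbit of ${\rm Aut}\,T$ on $T\setminus\{1\}$ of size $k^{O(1)}$.

We may ignore finitely many $T$. If $T=A_{d}$ with $d\geq7$, then $d\leq k$ and we take the $3$-cycles. If $T$ is of Lie type, of rank $r$ over $\F_{q}$, then $k\geq q^{cr}$ for an absolute constant $c>0$, by the lower bounds for degrees of representations in \cite{LS}. When $r\leq8$, this gives $|T|=k^{O(1)}$. When $r>8$, the group is classical and ${\rm Aut}\,T$ permutes its long root elements. These are represented by matrices $1+y$ of size $O(r)$ with ${\rm rank}\,y\leq2$, so there are $q^{O(r)}=k^{O(1)}$ of them.
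\end{proof}

\section{The roots of a trinomial}

From now on all trinomials are irreducible of large degree $n$. Replacing $x$ by $1/x$ if necessary, we assume that $m<n/2<l$. Primed letters refer to a second trinomial $f'=x^{n}+a'x^{m'}+b'$, and never to derivatives.

Let $\alpha_{1},\ldots,\alpha_{n}$ be the roots of $f$. Fix an $n$th root of $b$ and put $\xi_{j}=\alpha_{j}/b^{1/n}$. The $\xi_{j}$ are the roots of $x^{n}+Ax^{m}+1$, where $A=a/b^{l/n}$ and $(-A)^{n}=t$. To a root $\alpha$ we also attach the number
\[
  u=-a\alpha^{m}/b=1+\alpha^{n}/b,\qquad\text{which satisfies}\qquad u^{n}=t(u-1)^{m}.
\]
Since $\gcd(m,n)=1$, the number $u$ determines $\alpha$, and $\Q(u)=\Q(\alpha)$. For the same reason, if $m=m'$ and $u=u'$ for some roots $\alpha$ of $f$ and $\alpha'$ of $f'$, then $\alpha'/\alpha\in\Q$, and so $f$ and $f'$ are equivalent.

Put $\lambda_{v}=\log\max(1,|A|_{v})$, so that $\sum_{v}\lambda_{v}=h_{f}/n$. Let $c_{v}=\log6$ if $v$ is archimedean, and $c_{v}=0$ otherwise.

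\begin{proposition}
\label{size}
At each place $v$ we have $\log|\xi_{j}|_{v}\leq(\lambda_{v}+c_{v})/l$ for all $j$, and the $m$ smallest of the $\xi_{j}$ satisfy $\log|\xi_{j}|_{v}\leq(-\lambda_{v}+c_{v})/m$. The numbers $\xi_{j}$ and $\alpha_{i}/\alpha_{j}$ have height at most
\[
  \eta_{f}=\frac{2h_{f}}{n^{2}}+\frac{4}{n},
\]
and $\sum_{j}h(\xi_{j})\leq h_{f}/n+\log3$.
\end{proposition}
\begin{proof}
For finite $v$, use the Newton polygon. Let $v$ be archimedean. Every root satisfies $|\xi|^{l}\leq|A|+1$. This gives the first bound, and also the second if $|A|\leq2$. If $|A|>2$, then by Rouch\'e's theorem $m$ roots lie in the unit disc, and these satisfy $|A||\xi|^{m}\leq2$. Summing the first bound over $v$ gives
\[
  h(1:\xi_{1}:\cdots:\xi_{n})\leq\sum_{v}(\lambda_{v}+c_{v})/l\leq\eta_{f}.
\]
The last claim follows from Gauss's lemma and Landau's bound for the Mahler measure.
\end{proof}

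\begin{proposition}
\label{rank}
If $\alpha_{1},\ldots,\alpha_{N}$ are distinct roots of $f$ and the ratios $\alpha_{j}/\alpha_{1}$ generate a group of rank $\rho$, then $N\leq2^{8\rho+24}$.
\end{proposition}
\begin{proof}
Put $\gamma_{j}=\alpha_{j}/\alpha_{1}$. The $N$ pairs $(u_{j},1-u_{j})=(u_{1}\gamma_{j}^{m},(1-u_{1})\gamma_{j}^{n})$ are distinct solutions of $x+y=1$ in a group of rank at most $\rho+1$.
\end{proof}

\begin{proposition}
\label{common}
Let $p$ and $q$ be nonzero coprime integers, and let $\beta\in\C^{\times}$. Suppose that more than $5n^{2/3}\max(|p|,|q|)$ points $(\alpha,\alpha')$ on the curve $y^{q}=\beta x^{p}$ satisfy $f(\alpha)=f'(\alpha')=0$. Then $m=m'$, and $u=u'$ at each of these points.
\end{proposition}
\begin{proof}
We may assume that $q>0$. Parametrize the curve by $(x,y)=(cw^{q},c'w^{p})$ and put $z=w^{n}$. At the points in question, $u=1+Bz^{q}$ and $u'=1+B'z^{p}$, where $B=c^{n}/b$ and $B'=c'^{n}/b'$. Distinct points therefore give distinct values of $z$. At these values, both of the functions
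\[
  U(z)=\frac{(1+Bz^{q})^{n}}{t\,(Bz^{q})^{m}},\qquad
  U'(z)=\frac{(1+B'z^{p})^{n}}{t'(B'z^{p})^{m'}}
\]
are equal to $1$. They have degrees $nq$ and $n|p|$, and together they have at most $q+|p|+2$ zeros and poles. By \eqref{CZ} they are multiplicatively dependent modulo constants.

In $\C^{\times}$ the two functions have no poles, and they have $q$ and $|p|$ zeros respectively, each of order $n$. Hence $q=|p|=1$ and $U/U'$ is constant. At $z=0$, the function $U$ has a pole of order $m$, while $U'$ has a pole of order $m'$ if $p=1$ and of order $l'$ if $p=-1$. Since $m<n/2<l'$, we get $p=1$ and $m=m'$. Comparing zeros gives $B=B'$.
\end{proof}

\section{Trinomials of small height}

In this section we fix $0<\epsilon\leq1/7$, and all trinomials have height at most $n^{1+\epsilon}$. Thus $\eta_{f}\leq\eta:=6n^{\epsilon-1}$. We will use the following consequence of \eqref{AD} twice.

\begin{itemize}
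\item[$(*)$] Fix $C\geq1$, put $\rho=\lceil8C\rceil$, and let $n$ be large. Suppose that $\rho$ multiplicatively independent numbers each have height at most $\eta/\mu$, and each have degree at most $k\leq n^{2}$ over one number field of degree at most $n^{C}$. Then $k>5n^{2/3}\mu$.
\end{itemize}

To see this, note that \eqref{AD} gives $(\eta/\mu)^{\rho}\geq n^{-C}k^{-\rho}(\log n)^{-O_{C}(1)}$. Hence $k/\mu\geq n^{6/7-1/8-o(1)}$, and $6/7-1/8>2/3$.

\begin{proposition}
\label{small}
Fix $C\geq1$. There is an $N_{0}=N_{0}(C,\epsilon)$ so that the following holds for $n$ large in terms of $C$ and $\epsilon$. Let $\alpha$ and $\alpha'$ be roots of $f$ and $f'$, and let $E$ be a number field of degree at most $n^{C}$. If
\[
  [E(\alpha):E]\geq N_{0},\qquad[E(\alpha'):E]\geq N_{0},\qquad[E(\alpha,\alpha'):E]\leq n^{2-3\epsilon},
\]
then $m=m'$ and $u=u'$.
\end{proposition}
\begin{proof}
Let $\Gamma=\Gal(\Qbar/E)$, and let $\Omega$ be the set of conjugates $\omega=(\alpha_{\omega},\alpha'_{\omega})$ of the pair $(\alpha,\alpha')$ under $\Gamma$. We work in the vector space $\Qbar^{\times}\otimes\Q$, which is $\Qbar^{\times}$ modulo roots of unity. Let $\Pi_{\omega}$ be the span of the classes of $\xi_{\omega}$ and $\xi'_{\omega}$. The classes of $b^{1/n}$ and $b'^{1/n}$ are fixed by $\Gamma$, so $\sigma\Pi_{\omega}=\Pi_{\sigma\omega}$ for $\sigma\in\Gamma$.

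\emph{Step 1.} We show that there are coprime integers $p$ and $q$ for which the class of $\beta=\alpha'^{q}\alpha^{-p}$ has a $\Gamma$-orbit of size at most $C_{3}=C_{3}(C,\epsilon)$.

This is clear if $\dim\Pi_{\omega}<2$, so assume that the $\Pi_{\omega}$ are planes. Fix an integer $J>(C+2)/\epsilon$. If $J$ of the planes were in direct sum, we would have $2J$ independent numbers of height at most $\eta$ in a field of degree at most $n^{C+2+(2-3\epsilon)J}$. This contradicts \eqref{AD}, because $2J(1-\epsilon)>C+2+(2-3\epsilon)J$. A maximal direct sum $W_{0}$ of planes therefore has dimension less than $2J$, and it meets every $\Pi_{\omega}$ nontrivially.

We replace $W_{0}$ by a $\Gamma$-stable space, as in the construction of the Harder--Narasimhan filtration. For a subspace $W\subseteq\sum_{\omega}\Pi_{\omega}$, put
\[
  \phi(W)=\dim W-\frac{2J}{\#\Omega}\sum_{\omega\in\Omega}\dim(W\cap\Pi_{\omega}).
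\]
Then $\phi(W_{0})<0$, and $\phi(W_{1}+W_{2})+\phi(W_{1}\cap W_{2})\leq\phi(W_{1})+\phi(W_{2})$. So a sum of subspaces minimizing $\phi$ again minimizes $\phi$, and the largest such subspace $W$ is $\Gamma$-stable. Since $\phi(W)<0$, we have $\dim W<4J$, and $W$ meets some plane, hence every plane, nontrivially. Now $\Gamma$ acts on $W$ through a finite subgroup of ${\rm GL}_{4J}(\Q)$, whose order is bounded in terms of $J$ by Minkowski's theorem. A nonzero vector of $W$ in the plane belonging to $(\alpha,\alpha')$ gives $p$ and $q$.

\emph{Step 2.} We place many conjugates of $\beta$ in a field of degree $n^{O(1)}$.

Let $M=E(\alpha,\alpha')$, a field of degree at most $n^{C+2}$. Let $E_{0}\subseteq E(\beta)$ be the fixed field of the stabilizer in $\Gamma$ of the class of $\beta$, so that $[E_{0}:E]\leq C_{3}$. Let $\Omega_{0}$ be the set of conjugates of $(\alpha,\alpha')$ over $E_{0}$. For $\omega\in\Omega_{0}$, the conjugate $\beta_{\omega}$ is $\beta$ times a root of unity. So if $d=[E_{0}(\beta):E_{0}]\leq n^{2}$, then $\beta^{d}/N_{E_{0}(\beta)/E_{0}}(\beta)$ is a root of unity in $M$, and its order is at most $2[M:\Q]^{2}$. Hence $\beta^{N}\in E_{0}$ for some positive $N\leq2n^{2C+6}$. The field $M_{1}$ obtained by adjoining the $N$th roots of unity to $M$ has degree at most $n^{3C+9}$, and it contains $\beta_{\omega}$ for all $\omega\in\Omega_{0}$. Putting $k=[M:E(\beta)]$, we conclude that
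\[
  [M_{1}(\alpha_{\omega},\alpha'_{\omega}):M_{1}]\leq k\qquad\text{for all }\omega\in\Omega_{0}.
\]

\emph{Step 3.} We show that $k$ is large compared with $\mu=\max(|p|,|q|)$.

For $\omega\in\Omega_{0}$, put $x_{\omega}=\alpha_{\omega}/\alpha$ and $y_{\omega}=\alpha'_{\omega}/\alpha'$. Choose integers $i$ and $j$ with $iq+jp=1$, and put $\delta_{\omega}=x_{\omega}^{i}y_{\omega}^{j}$. Modulo roots of unity we have $y_{\omega}^{q}=x_{\omega}^{p}$, and so $x_{\omega}=\delta_{\omega}^{q}$ and $y_{\omega}=\delta_{\omega}^{p}$. Each of $\alpha_{\omega}$ and $\alpha'_{\omega}$ takes at least $N_{0}/C_{3}$ values. By Proposition~\ref{rank}, if $N_{0}$ is large enough, then the $x_{\omega}$ generate a group of rank at least $8(3C+9)$, and so do the $y_{\omega}$. It follows that $pq\neq0$, that $h(\delta_{\omega})\leq\eta/\mu$, and that the $\delta_{\omega}$ also generate a group of rank at least $8(3C+9)$. Applying $(*)$ over $M_{1}$ gives $k>5n^{2/3}\mu$.

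The $k$ conjugates of $(\alpha,\alpha')$ over $E(\beta)$ all lie on the curve $y^{q}=\beta x^{p}$. Proposition~\ref{common} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (1)]
If $f'$ also defines $K=\Q(\alpha)$, choose a root $\alpha'\in K$ and apply Proposition~\ref{small} over $\Q$. This shows that $f$ and $f'$ are equivalent.

Let $E$ be a maximal proper subfield of $K$, and let $g$ be the minimal polynomial of $\alpha$ over $E$, of degree $k\geq2$. If $\alpha'$ is another root of $g$, then $u'\neq u$. Proposition~\ref{small} over $\Q$, with $f'=f$, gives
\[
  n(k-1)\geq[\Q(\alpha,\alpha'):\Q]>n^{2-3\epsilon}.
\]
Thus $[E:\Q]=n/k<n^{3\epsilon}$, and in particular $k>\sqrt{n}$.

The Galois group $H$ of $g$ over $E$ is primitive. Suppose that it does not contain $A_{k}$. Choose $\tau\in H$ as in Proposition~\ref{class}, and let $E_{1}$ be the fixed field of the centralizer of $\tau$. Then $[E_{1}:\Q]\leq n^{C_{2}+1}$. For each root $\alpha_{j}$ of $g$ we have $E_{1}(\alpha_{j})=E_{1}(\tau\alpha_{j})$. If $\tau$ moves $\alpha_{j}$, then Proposition~\ref{small} forces
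\[
  [E_{1}(\alpha_{j}):E_{1}]<N_{0}=N_{0}(C_{2}+1,\epsilon).
\]
By Jordan's theorem, the number of roots moved by $\tau$ tends to infinity with $n$. By Proposition~\ref{rank}, so does the rank of the group generated by their ratios. These ratios have degree less than $N_{0}^{2}$ over $E_{1}$, so $(*)$ gives $N_{0}^{2}>5n^{2/3}$. This is false for large $n$.
\end{proof}

\section{The discriminant of $K$}

In the remaining sections there is no bound on the height, and implied constants are absolute. Let $f$ define $K$ and have Galois group $G$. If $f'$ also defines $K$, we fix roots $\alpha,\alpha'\in K$ and let $(\alpha_{j},\alpha'_{j})$ be their images under the $n$ embeddings of $K$. We begin with two standard local computations.

\begin{proposition}
\label{radt}
We have $\log\rad(t)\leq4\log\rd(K)+4h_{f}/n$.
\end{proposition}
\begin{proof}
Consider the Newton polygon of $z^{n}-t(z-1)^{m}$ at a prime $p$. If $\ord_{p}t>0$, all the roots have valuation $(\ord_{p}t)/n$. If $\ord_{p}t<0$, then $l$ roots have valuation $(\ord_{p}t)/l$. If this valuation is not an integer, then the ramified primes of $K$ above $p$ have total local degree at least $n/2$, and so $\ord_{p}({\rm disc}\,K)\geq n/4$. If it is an integer, then $|\ord_{p}t|\geq n/2$. The result follows, since $\sum_{p}|\ord_{p}t|\log p\leq2h_{f}$.
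\end{proof}

Let $D$ be the product of the primes $p\nmid nml$ for which $\ord_{p}(X-Y)$ is odd. These primes satisfy $\ord_{p}t=0$.

\begin{proposition}
\label{transp}
Let $v$ be a place above a prime $p\mid D$. The inertia group at $v$ in $G$ is generated by a transposition $(i\;j)$. If $f'$ defines $K$ and $\ord_{p}t'=0$ (for example, if $f'=f$), then $\xi'_{1},\ldots,\xi'_{n}$ are $v$-adic units and $|\xi'_{i}-\xi'_{j}|_{v}\leq p^{-1/2}$.
\end{proposition}
\begin{proof}
The logarithmic derivative of $z^{n}/(z-1)^{m}$ is $(lz-n)/(z(z-1))$, and the value of this function at $z_{0}=n/l$ is $t_{0}$. Since $t\equiv t_{0}\pmod p$, the reduction of $z^{n}-t(z-1)^{m}$ has a double root at $z_{0}$ and $n-2$ simple roots. The simple roots lift to unramified ones. For the other two roots, $(u-z_{0})^{2}$ is a unit times $t-t_{0}$, which has odd valuation. So inertia interchanges them.

If $\ord_{p}t'=0$, then $A'$ and the roots of $x^{n}+A'x^{m'}+1$ are units. Inertia acts trivially on the residue field, so $u'_{i}\equiv u'_{j}$. As $u'=-A'\xi'^{m'}=1+\xi'^{n}$, the ratio $\xi'_{i}/\xi'_{j}=\alpha'_{i}/\alpha'_{j}$ is congruent to $1$. It lies in the splitting field of $f$, where the ramification index is $2$.
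\end{proof}

For a general trinomial, $\log\rd(K)$ can be about as large as $h_{f}$. In the exceptional cases it is much smaller.

\begin{proposition}
\label{rdbound}
Suppose that $G\not\supseteq A_{n}$, or that $K$ is defined by an inequivalent trinomial $f'$ with $h_{f'}\leq h_{f}$. Then $\log\rd(K)=O(h_{f}/n^{1/4}+n^{3/4})$.
\end{proposition}
\begin{proof}
In both cases we find an extension $L$ of $K$ with a basis of small height.

\emph{Case 1: $G\not\supseteq A_{n}$.} Let $r=\lfloor\sqrt n\rfloor$ and $N=n(n-1)\cdots(n-r+1)$. Choose two $6$-tuples of distinct roots in different $G$-orbits, and number the roots so that both are drawn from $\alpha_{1},\ldots,\alpha_{r}$. Let $L=\Q(\alpha_{1},\ldots,\alpha_{r})$ and $d=[L:\Q]$. The group induced on $\{\alpha_{1},\ldots,\alpha_{r}\}$ by its stabilizer in $G$ is not $6$-transitive, so it has index at least $r$ in $S_{r}$. The orderings of this set therefore lie in at least $r$ orbits of $G$, each of size $d$. Hence $d\leq N/r$.

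Let $P=\Q[\mathsf a,\mathsf b]$, where the variables have weights $l$ and $n$, and let $x_{1},\ldots,x_{r}$ have weight $1$. Put $F_{1}(x)=x^{n}+\mathsf ax^{m}+\mathsf b$ and $F_{j+1}(x)=(F_{j}(x)-F_{j}(x_{j}))/(x-x_{j})$, and let
\[
  R=P[x_{1},\ldots,x_{r}]/(F_{1}(x_{1}),\ldots,F_{r}(x_{r})).
\]
This graded ring is free of rank $N$ over $P$, with basis $x^{I}=x_{1}^{i_{1}}\cdots x_{r}^{i_{r}}$ for $0\leq i_{j}\leq n-j$. It is a domain, because $F_{1}$ has Galois group $S_{n}$ over $\Q(\mathsf a,\mathsf b)$ (see \cite{Smith}). Let $\pi:R\to P$ extract the coefficient of the top monomial, which has weight $s=\sum_{j}(n-j)<rn$. The pairing $(y,z)\mapsto\pi(yz)$ is perfect, since $R$ is built by successively adjoining roots of monic polynomials. Let $\{y_{I}\}$ be the basis dual to $\{x^{I}\}$. Then $y_{I}$ is homogeneous of weight $s-|I|$.

Let $\Sigma=\{il+jn:i,j\geq0\}$ and $c=nl-n-l$. By Sylvester's theorem, if an integer $z$ is not in $\Sigma$, then $c-z\in\Sigma$. Put $T=s+\lceil nld/N\rceil$, so that $T\leq3n^{3/2}$. We claim that the monomials $\alpha^{I}$ with $T-|I|\in\Sigma$ span $L$.

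Let $\overline R=R/(\mathsf a-a,\mathsf b-b)$, and let $\mathfrak j$ be the kernel of the surjection $\overline R\to L$. If the claim is false, then a nonzero linear form on $\overline R$ kills $\mathfrak j$ and all $x^{I}$ with $T-|I|\in\Sigma$. Write it as $z\mapsto\pi(\varphi z)$ with $\varphi\in\overline R$. Since $\mathfrak j$ is an ideal, $\varphi\mathfrak j=0$. Moreover, $\varphi$ is a linear combination of those $y_{I}$ for which $c-T+|I|\in\Sigma$. Multiply each such $y_{I}$ by a monomial in $\mathsf a/a$ and $\mathsf b/b$ of weight $c-T+|I|$. This lifts $\varphi$ to a nonzero homogeneous element $\Phi\in R$ of weight
\[
  T'=s+c-T<nl(1-d/N).
\]
The determinant of multiplication by $\Phi$ is a nonzero element of $P$, homogeneous of weight $NT'$. It vanishes at $(a,b)$ to order at least $\dim\mathfrak j=N-d$. A homogeneous element of $P$ is a monomial times a product of factors $\mathsf a^{n}-\nu\mathsf b^{l}$ with $\nu\in\Qbar^{\times}$. Each of these factors has weight $nl$ and vanishes at $(a,b)$ to order at most one. Hence $NT'\geq nl(N-d)$, a contradiction.

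It follows that $L$ has a basis of elements $\alpha^{I}a^{i}b^{j}$ with $|I|+il+jn=T$. After division by $b^{T/n}$ these become $\xi^{I}A^{i}$, and $\log|\xi^{I}A^{i}|_{v}\leq T(\lambda_{v}+c_{v})/l$ by Proposition~\ref{size}. Now \eqref{basis} gives
\[
  \log\rd(L)\leq2T\eta_{f}+r\log n=O(h_{f}/\sqrt n+\sqrt n\log n).
\]

\emph{Case 2: $G\supseteq A_{n}$, and $f'$ is as in the statement.} Let $\gamma=\alpha_{2}/\alpha_{1}$, $\gamma'=\alpha'_{2}/\alpha'_{1}$ and $L=\Q(\alpha_{1},\alpha_{2})$. We have $(\gamma^{n}-\gamma^{m})u_{1}=\gamma^{n}-1$, and the two sides cannot vanish because $\gamma\neq1$. So $L=\Q(\gamma)$. As $L/\Q$ is not abelian, $\gamma$ is not a root of unity.

Put $k=\lfloor n^{1/4}\rfloor$. We claim that $(\gamma,\gamma')$ lies on no plane curve $Z/\Q$ of degree at most $k$. Suppose that it does, and view $Z$ and the points $P_{j}=(\alpha_{j},\alpha'_{j})$ in the torus $(\C^{\times})^{2}$. By double transitivity, $P_{i}\in P_{j}Z$ whenever $i\neq j$. Some irreducible component $Z_{0}$ of $P_{1}Z$ contains at least $(n-1)/k>k^{2}+1$ of the points. By B\'ezout's theorem, $P_{j}^{-1}Z_{0}$ is a component of $Z$ for every $j$. So $P_{i}^{-1}Z_{0}=P_{j}^{-1}Z_{0}$ for some $i\neq j$.

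Thus $Z_{0}$ is stable under $P_{i}/P_{j}$, which has infinite order. It follows that $Z_{0}$ is a coset of a subtorus $y^{q}=x^{p}$ containing $P_{i}/P_{j}$, where $p$ and $q$ are coprime and $|p|,|q|\leq k$. By double transitivity, all $n$ points $P_{j}$ lie on one coset of this subtorus. Also $pq\neq0$, since $f$ and $f'$ have distinct roots. As $n>5n^{2/3}k$, Proposition~\ref{common} shows that $f$ and $f'$ are equivalent. This contradiction proves the claim.

The span $V$ of the monomials in $\gamma$ and $\gamma'$ of degree at most $k$ therefore has dimension at least $k^{2}/2$. By \eqref{kneser}, $V^{j}=L$ for $j=\lceil4n^{2}/k^{2}\rceil$. So $L$ has a basis of monomials in $\gamma$ and $\gamma'$ of degree $O(n^{7/4})$. Both $\gamma$ and $\gamma'$ have height at most $\eta_{f}$, and \eqref{basis} gives $\log\rd(L)=O(n^{7/4}\eta_{f})$, as required.
\end{proof}

\section{Trinomials of large height}

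Propositions~\ref{radt} and~\ref{rdbound} control the primes dividing $XY$. To control those dividing $X-Y$, we must improve on the trivial estimate $\log D\leq h_{f}+O(n\log n)$, which comes from the Vandermonde determinant of the roots. We do so by changing some of its columns.

\begin{proposition}
\label{det}
Let $1\leq k\leq n/2$, $\kappa=k/n$ and $w=\lfloor(1-2\kappa)m\rfloor$. Let $x_{j}$ and $y_{j}$ be algebraic numbers for $1\leq j\leq n$. Suppose that the determinant $\Delta$ with $j$th row
\[
  \bigl(x_{j},\;x_{j}\xi_{j},\;\ldots,\;x_{j}\xi_{j}^{n-k-1},\;\;y_{j}\xi_{j}^{w},\;\ldots,\;y_{j}\xi_{j}^{w+k-1}\bigr)
\]
is nonzero. Let $D_{1}$ be a positive divisor of $D$. Suppose that at each place $v$ above a prime $p\mid D_{1}$, all of these algebraic numbers are integral and
\[
  |x_{i}-x_{j}|_{v}\leq p^{-1/2},\qquad|y_{i}-y_{j}|_{v}\leq p^{-1/2},
\]
where $(i\;j)$ generates the inertia group. Then
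\[
  \log D_{1}\leq\bigl(1-2\kappa(1-\kappa)\bigr)h_{f}+2\sum_{j=1}^{n}h(1:x_{j}:y_{j})+O(h_{f}/n+n\log n).
\]
\end{proposition}
\begin{proof}
Let $0\leq e_{1}\leq\cdots\leq e_{n}<n$ be the exponents appearing in a row. Let $e_{-}$ be the mean of the first $m$ of them, and $e_{+}$ the mean of the other $l$. At a place $v$, a product of these powers of the roots is largest when larger exponents are assigned to larger roots. So Proposition~\ref{size} gives
\[
  \log|\Delta|_{v}\leq\sum_{j}\log\max(1,|x_{j}|_{v},|y_{j}|_{v})+(e_{+}-e_{-})\lambda_{v}+c_{v}(2n+\log n!).
\]
If $v$ lies above $p\mid D_{1}$, the right side is zero. At such a place the entries are integral and rows $i$ and $j$ are close, by Proposition~\ref{transp}, so in fact $\log|\Delta|_{v}\leq-\frac12\log p$. The product formula gives
\[
  \tfrac12\log D_{1}\leq\sum_{j}h(1:x_{j}:y_{j})+(e_{+}-e_{-})h_{f}/n+O(n\log n).
\]

It remains to compute $e_{+}-e_{-}$. We have $e_{j}=j-\psi(j)+O(1)$, where $\psi$ is the continuous function that is $0$ up to $m-2\kappa m$, has slope $1/2$ from there to $m+2\kappa l$, and equals $k$ afterwards. The mean of $\psi$ is $\kappa^{2}m$ on $[0,m]$ and $k-\kappa^{2}l$ on $[m,n]$. Therefore $e_{+}-e_{-}=n/2-k+\kappa^{2}n+O(1)$, and the result follows.
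\end{proof}

\begin{proposition}
\label{mobius}
If $\alpha'=M(\alpha)$ for some $M\in{\rm PGL}_{2}(\Q)$, then $f$ and $f'$ are equivalent.
\end{proposition}
\begin{proof}
The Hessian of the binary form $x^{n}+ax^{m}y^{l}+by^{n}$ is a nonzero linear combination of
\[
  x^{n+m-2}y^{l-2},\quad x^{n-2}y^{n-2},\quad x^{2m-2}y^{2l-2},\quad x^{m-2}y^{n+l-2}.
\]
It vanishes at $\infty$ to order at least $l-2>3$. Having at most four terms, it vanishes to order at most $3$ at every point other than $0$ and $\infty$. The same holds for $f'$, and $M$ carries the zeros of one Hessian to those of the other, with multiplicities. So $M(\infty)$ and $M^{-1}(\infty)$ lie in $\{0,\infty\}$. Hence $M(x)=c/x$ or $M(x)=cx+d$. In the second case $d=0$, because $\alpha$ and $\alpha'$ have trace zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (2)]
Write $\mathcal E=h_{f}/n^{1/4}+n\log n$. By Propositions~\ref{radt} and~\ref{rdbound}, we have $\log\rad(t)=O(\mathcal E)$. We will show that
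\begin{equation}
\label{Dbound}
  \log D\leq\tfrac{29}{32}h_{f}+O(\mathcal E).
\end{equation}

If $G$ is primitive and $G\not\supseteq A_{n}$, then $G$ contains no transposition. So $D=1$ by Proposition~\ref{transp}.

If $G$ is imprimitive, fix a nontrivial block system, and let $S$ be a union of blocks whose size $k$ lies between $n/3$ and $n/2$. Put $(x_{j},y_{j})=(0,1)$ for $j\in S$, and $(x_{j},y_{j})=(1,0)$ otherwise. Then $\Delta$ is a monomial in the roots times a product of two Vandermonde determinants, so $\Delta\neq0$. A transposition in $G$ preserves every block. Hence Proposition~\ref{det} applies with $D_{1}=D$, and it gives $\log D\leq\frac59h_{f}+O(\mathcal E)$.

In the remaining case, $K$ is defined by an inequivalent trinomial $f'$ with $h_{f'}\leq h_{f}$. The numbers $\alpha^{i}$ and $\alpha'\alpha^{i}$ with $0\leq i\leq n/2$ are linearly dependent over $\Q$. So $\alpha'$ is the value at $\alpha$ of a rational function over $\Q$ of some degree $k_{0}\leq n/2$, and $k_{0}\geq2$ by Proposition~\ref{mobius}. Put
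\[
  e=\max\bigl(1,\lfloor n/(4k_{0})\rfloor\bigr),\qquad k=ek_{0}\leq n/2.
\]
Rescaling this function and raising it to the power $e$, we obtain coprime $P,Q\in\Qbar[x]$ with $\max(\deg P,\deg Q)=k$ and $\xi_{j}'^{\,e}=P(\xi_{j})/Q(\xi_{j})$ for all $j$. Choose $c\in\{0,1,2\}$ so that $Q_{1}=Q+cP$ has degree $k$ and $Q_{1}(0)\neq0$. We apply Proposition~\ref{det} with
\[
  y_{j}=\xi_{j}'^{\,e},\qquad x_{j}=1+cy_{j}.
\]

A relation among the columns of $\Delta$ gives polynomials $U$ and $V$, with $\deg U<n-k$ and $\deg V<k$, such that $UQ_{1}+x^{w}VP$ vanishes at every $\xi_{j}$. This polynomial has degree less than $n$, because $w\leq n-2k$, and so it is zero. Since $Q_{1}$ is coprime to $xP$ and has degree $k$, we get $V=0$ and $U=0$. Thus $\Delta\neq0$.

Let $D_{1}$ be the product of the primes $p\mid D$ with $\ord_{p}t'=0$. The local hypothesis of Proposition~\ref{det} holds by Proposition~\ref{transp}. Propositions~\ref{radt} and~\ref{rdbound} give $\log(D/D_{1})\leq\log\rad(t')=O(\mathcal E)$. By Proposition~\ref{size}, $\sum_{j}h(1:x_{j}:y_{j})\leq eh_{f}/n+O(n)$. Therefore
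\[
  \log D\leq(1-2\theta)h_{f}+O(\mathcal E),\qquad\text{where }\theta=\kappa(1-\kappa)-e/n.
\]
If $k_{0}\leq n/4$, then $1/8\leq\kappa\leq1/4$ and $e/n=\kappa/k_{0}\leq\kappa/2$, so $\theta\geq\kappa(\frac12-\kappa)\geq\frac3{64}$. If $k_{0}>n/4$, then $e=1$ and $\theta\geq\frac3{16}-\frac1n\geq\frac3{64}$. This proves \eqref{Dbound}.

Every prime dividing $XY$ divides $nml\rad(t)$, and $\rad(X-Y)\leq nml\sqrt{|X-Y|D}$. Since $h(t_{0})=n\log n$, we also have $\log\max(|X|,|Y|)=h_{f}+O(n\log n)$. Combining these estimates,
\[
  \log\rad\bigl(XY(X-Y)\bigr)\leq\tfrac{61}{64}\log\max(|X|,|Y|)+O(\mathcal E).
\]
As $61/64<24/25$, the theorem follows when $n_{1}$ and $C_{1}$ are large enough.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{unique} and~\ref{galois}]
Suppose that $h_{f}\geq C_{1}n\log n$. Then $\max(|X|,|Y|)\geq n^{n}$. On the other hand, the inequality in Theorem~\ref{main}(2) together with \eqref{abc} would give $\max(|X|,|Y|)\leq C_{0}^{625}$. So for large $n$ we have $G\supseteq A_{n}$, and no inequivalent trinomial of height at most $h_{f}$ defines $K$. This proves Theorem~\ref{galois} for such $f$. It also proves Theorem~\ref{unique} for any two trinomials whose larger height is at least $C_{1}n\log n$.

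In all other cases the heights are at most $n^{1+\epsilon'}$ for large $n$, where $\epsilon'=\min(\epsilon/3,1/7)$, and Theorem~\ref{main}(1) applies. When $G$ is primitive, the only maximal proper subfield of $K$ is $\Q$, which gives part (1) of Theorem~\ref{galois}.
\end{proof}

Several questions remain open.
\begin{enumerate}
\item Is the Galois group of every irreducible trinomial of large degree primitive? By Theorem~\ref{galois}, only subfields of degree $n^{o(1)}$ and heights $O(n\log n)$ need to be considered.
\item What is the least possible $n_{0}$ in Theorem~\ref{unique}? The examples in \cite{PR} show that $n_{0}>5$, while our proof gives a very large value.
\item Can these methods be extended to reducible trinomials, so as to prove the conjectures of Schinzel \cite{Schinzel} on their factorization?
\end{enumerate}

\end{document}
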